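\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}

\def\bJ{{\mathbb J}}
\def\bR{{\mathbb R}}
\def\bL{{\mathbb L}}
\def\bQ{{\mathbb Q}}
\def\bC{{\mathbb C}}
\def\bH{{\mathbb H}}
\def\bT{{\mathbb T}}
\def\cV{{\cal V}}
\def\cW{{\cal W}}
\def\cU{{\cal U}}
\def\cG{{\cal G}}
\def\hh{{\bf h}}
\def\mm{{\bf m}}
\def\diag{\mathop{\rm diag}}
\newcommand{\ket}[1]{\vert #1\rangle}

\begin{document}

\begin{titlepage}
\vspace*{1in}
\begin{center}
\LARGE Bound state reflection matrices\\
of both maximal giant gravitons in AdS/CFT\\
and their boundary Yang-Baxter equation
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vspace{1in}
\begin{abstract}
We embed the bound state reflection matrices of the $Y=0$ maximal giant graviton in a larger family, and prove that the whole family solves the boundary Yang-Baxter equation. Another member of this family gives, in closed form, the reflection matrix of the $Z=0$ brane for arbitrary bulk and boundary bound states. It is a product of two bulk $S$ matrices, and up to scalar factors it is the only $su(2|2)$ invariant solution.
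\end{abstract}
\end{titlepage}

\section{Introduction}

Centrally extended $su(2|2)$ fixes the matrix part of the scattering of two elementary AdS/CFT magnons \cite{Be1}.\footnote{We work with a single copy of the algebra and do not discuss scalar factors, for which see \cite{HM,ABR}.} For two bound states it does not, because their tensor product is reducible \cite{Be3,AF}, and the missing conditions come from the Yangian \cite{Be2,AdLT}. The same difficulty arises when a bound state is reflected from one of the two maximal giant gravitons of \cite{HM}. The $Y=0$ brane has no internal states and preserves $su(2|1)$. The $Z=0$ brane preserves all of $su(2|2)$ and itself carries a bound state representation.

For the $Y=0$ brane a conserved Yangian charge was found in \cite{AN}, and the twisted Yangian containing it in \cite{MR2}. Palla \cite{Pa} used this charge to obtain the reflection matrix of the $Q$ magnon bound state for every $Q$. Some of the invariance conditions were tested there only numerically, and the boundary Yang-Baxter equation was left open. The $q$-deformed matrices and their reflection equation were later treated in \cite{dLMR}, and a fusion procedure was given in \cite{NP}. For boundaries without internal states the classical limit has recently been studied in \cite{BL}.

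Much less is known for the $Z=0$ brane. Let $M$ be the bound state number of the boundary. The reflection matrix was computed for $Q=M=1$ in \cite{HM}, for $M=1$ and any $Q$ in \cite{CY}, and for $Q,M\le2$ in \cite{MR1}. In general the Lie symmetry leaves $\min(Q,M)-1$ functions undetermined besides the scalar factor. The relevant twisted Yangian is known \cite{MR3,dLR}, but its first new generators have level two and are unwieldy. To our knowledge no solution for general $Q$ and $M$ has been given.

Our purpose is to extend the result of \cite{Pa} far enough to cover both branes. We let the rapidity and the central charges of each particle vary independently. The matrices of \cite{Pa} then become the case $\xi=0$ of a family $R_\xi$ with a free boundary parameter, and we prove all their invariance conditions and their boundary Yang-Baxter equation for arbitrary bound state numbers. We then show that the $Z=0$ brane is the case $\xi=\infty$ with one extra particle, of rapidity $M/2$, placed next to the boundary. This particle is not a physical magnon, which is why the larger kinematics is needed. The outcome is the closed formula (\ref{main}) for all $Q$ and $M$, with proofs that it solves the boundary Yang-Baxter equation and that the solution is unique.

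Several of our tools are borrowed. The use of the outer $sl(2)$ automorphism goes back to \cite{Be3}, and the way of writing Yangian charges through a Casimir-like operator is taken from \cite{dLMR,dLR}. Solving intertwining conditions by Casimir differences is the method of \cite{KRS,Ma}. Refactorization of matrix polynomials is a known source of Yang-Baxter maps \cite{Od,GV}, and dressing a reflection matrix by bulk matrices is due to Sklyanin \cite{Sk}.

In section 2 we describe the representations and obtain their bulk $S$ matrix as a function of a single operator. Section 3 contains the reflection matrices, the boundary Yang-Baxter equation and the uniqueness proof. In section 4 we collect the results and give an application of the parameter $\xi$.

\section{Magnon bound states and the structure of their $S$ matrix}

Here we introduce bound states with unconstrained labels and construct their scattering matrix. Throughout, ``generic'' means outside a countable union of proper algebraic subsets of the parameter space.

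\subsection{Bound state representations with free labels}

Let $\cV^Q$ be the $4Q$ dimensional space of homogeneous polynomials of degree $Q$ in two bosonic variables $w_1,w_2$ and two fermionic variables $\theta_3,\theta_4$ \cite{AF}. The bosonic generators $\bL_a^{\ b}$ and $\bR_\alpha^{\ \beta}$ are the traceless parts of $w_a\partial_{w_b}$ and $\theta_\alpha\partial_{\theta_\beta}$. With $\epsilon^{12}=\epsilon_{12}=\epsilon^{34}=\epsilon_{34}=1$, the supercharges are
\begin{equation}
\begin{pmatrix}\bQ_\alpha^{\ a}\\ \epsilon^{ab}\epsilon_{\alpha\beta}\bQ_b^{\dagger\beta}\end{pmatrix}
=\Gamma\begin{pmatrix}\theta_\alpha\partial_{w_a}\\ \epsilon^{ab}\epsilon_{\alpha\beta}w_b\partial_{\theta_\beta}\end{pmatrix},
\qquad \Gamma=\begin{pmatrix}a&b\\ c&d\end{pmatrix},\qquad \det\Gamma=1 .
\label{rep}
\end{equation}
They act irreducibly and satisfy
\begin{gather}
\{\bQ_\alpha^{\ a},\bQ_\beta^{\ b}\}=\epsilon_{\alpha\beta}\epsilon^{ab}\bC,\qquad
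\{\bQ_a^{\dagger\alpha},\bQ_b^{\dagger\beta}\}=\epsilon^{\alpha\beta}\epsilon_{ab}\bC^\dagger,\nonumber\\
\{\bQ_\alpha^{\ a},\bQ_b^{\dagger\beta}\}=\delta^a_b\bR_\alpha^{\ \beta}+\delta_\alpha^\beta\bL_b^{\ a}+\tfrac12\delta^a_b\delta^\beta_\alpha\bH .
\label{alg}
\end{gather}
We write $h=\bH/2$, give the particle an arbitrary complex rapidity $v$, and collect its data in the $2\times2$ matrices
\begin{equation}
P=\begin{pmatrix}h&-\bC\\ \bC^\dagger&-h\end{pmatrix}=\frac Q2\,\Gamma\sigma_3\Gamma^{-1},\qquad
X=v+P,\qquad \bar X=v-P .
\end{equation}
Thus $X$ has eigenvalues $v\pm Q/2$, and $\bar X$ is its adjugate. It determines $\Gamma$ up to a diagonal factor on the right. This freedom is a change of basis: with $N=\theta_\alpha\partial_{\theta_\alpha}$,
\begin{equation}
t^{-N}\ \text{ maps the representation }\ \Gamma\diag(t,t^{-1})\ \text{ to the representation }\ \Gamma .
\label{ident}
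\end{equation}
We always identify representations with equal $X$ by this map. It fixes the state $w_1^Q$. We call this state, and any tensor product of such states, the reference state.

Several particles are described by the graded tensor product. A superscript $(i)$ marks a generator of particle $i$, and a generator without superscript is summed over all particles. Define
\begin{equation}
\bT_{ij}=\bL_a^{\ b(i)}\bL_b^{\ a(j)}-\bR_\alpha^{\ \beta(i)}\bR_\beta^{\ \alpha(j)}
+\bQ_\alpha^{\ a(i)}\bQ_a^{\dagger\alpha(j)}-\bQ_a^{\dagger\alpha(i)}\bQ_\alpha^{\ a(j)},\qquad
\bT=\sum_{i,j}\bT_{ij}.
\label{T}
\end{equation}
These operators commute with the total bosonic generators. The doublet (\ref{rep}) enters them antisymmetrically, so they are unchanged by a common rotation $\Gamma_i\to G\Gamma_i$ with $\det G=1$. For $\bL$ any of the $\bL_a^{\ b}$, the Yangian charge of \cite{Be2} takes the form \cite{dLR}
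\begin{equation}
\hat\bL=\sum_iv_i\bL^{(i)}+\frac12\sum_{i<j}[\bL^{(i)},\bT_{ij}] ,
\label{Lhat}
\end{equation}
where $i<j$ means that particle $i$ stands to the left of particle $j$.

A physical magnon of momentum $p$ has
\begin{equation}
\Gamma(p)=\sqrt{\frac g{2Q}}\begin{pmatrix}\eta&\frac{i(x^+-x^-)}{\eta x^-}\\[1mm] -\frac{\eta}{x^+}&\frac{x^+-x^-}{i\eta}\end{pmatrix},\qquad
v=\frac\gamma2\Big(x^++\frac1{x^+}+x^-+\frac1{x^-}\Big),\qquad \gamma=\frac{ig}2,
\label{phys}
\end{equation}
where
\[
x^++\frac1{x^+}-x^--\frac1{x^-}=\frac{2iQ}g,\qquad U\equiv e^{ip}=\frac{x^+}{x^-},\qquad \eta=e^{ip/4}\sqrt{i(x^--x^+)} .
\]
Reflection sends $x^\pm\to-x^\mp$, $v\to-v$ and $\eta\to e^{-ip/2}\eta$. If the total momentum to the left of the magnon is $\varphi$, its labels are $e^{i\varphi\sigma_3/2}\Gamma(p)$. This reproduces the braided coproduct $\bQ\otimes1+e^{ip/2}\otimes\bQ$, and gives
\begin{equation}
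X(p,\varphi)=\gamma\begin{pmatrix}y&e^{i\varphi}(1-U)\\ e^{-i\varphi}(1-U^{-1})&Uy\end{pmatrix},\qquad y=x^-+\frac1{x^+}.
\label{Xphys}
\end{equation}

\subsection{The structure of the two particle space}\label{sec:two}

Consider $\cW=\cV^{Q_1}\otimes\cV^{Q_2}$. Let $\pm\omega$ be the eigenvalues of $P=P_1+P_2$, and assume that $\omega$ is not rational. A common rotation brings $P$ to $\omega\sigma_3$. The rotated total supercharges, which we call $q$ and $q^\dagger$, then generate ordinary $sl(2|2)$ with $\bH=2\omega$.

A Kac module is obtained by letting the four $q$ act freely on a multiplet of bosonic spins $(j,j')$ that is annihilated by all $q^\dagger$. It is irreducible unless $\pm\omega$ equals $j-j'$ or $j+j'+1$ \cite{Kac}. When irreducible, it is also freely generated from its last level by the $q^\dagger$. Hence every composition factor of $\cW$ is a Kac module, and $\cW$ is free over the Grassmann algebra of the $q^\dagger$. The common kernel $\Omega$ of the $q^\dagger$ therefore has dimension $\dim\cW/16$, and the Kac modules built on $\Omega$ exhaust $\cW$.

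Let $\chi_n$ be the character of $\bL$-spin $n/2$ and $\chi'$ that of the $\bR$ doublet. The character of $\cV^Q$ is $\chi_{Q-1}(\chi_1+\chi')$, and that of the Grassmann algebra is $(\chi_1+\chi')^2$. So $\Omega$ has character $\chi_{Q_1-1}\chi_{Q_2-1}$, and we recover the known decomposition \cite{Be3,AF}
\begin{equation}
\cW=\bigoplus_{j=|Q_1-Q_2|/2}^{J}\cW_j,\qquad \cW_j=\bigoplus_{\nu=-2}^2\cW_{j\nu},\qquad J=\frac{Q_1+Q_2}2-1 .
\label{dec}
\end{equation}
Here $\cW_{j\nu}$ is obtained by applying $\nu+2$ supercharges $q$ to the spin $j$ part of $\Omega$. We denote the projectors by $\Pi_j$ and $\Pi_{j\nu}$. Since $\Omega$ consists of $\bR$ singlets, $(-1)^\nu$ is the fermion parity. The largest $\bL_1^{\ 1}$ weight in $\cW_j$ is $j+1$, and the reference state lies in $\cW_{J0}$.

By (\ref{alg}), $\bT=2j(j+1)-4\omega$ on $\cW_{j,-2}$. Moreover $[\bT,q]=2\omega q$, since $\bT$ differs from the Casimir of $gl(2|2)$ by $2\omega$ times the operator counting the $q$. Therefore
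\begin{equation}
\bT\big|_{\cW_{j\nu}}=\tau_{j\nu}=2j(j+1)+2\omega\nu,\qquad
\Pi_{j\nu}=\prod_{(j',\nu')\ne(j,\nu)}\frac{\bT-\tau_{j'\nu'}}{\tau_{j\nu}-\tau_{j'\nu'}} .
\label{proj}
\end{equation}

The key property is a selection rule. Apart from its diagonal blocks, a one particle generator $\bL^{(1)}$ has only the blocks
\begin{equation}
(j,\nu)\to(j\pm1,\nu)\qquad\text{and}\qquad(j,\nu)\to(j,\nu\pm2).
\label{rule}
\end{equation}

To prove it, note that by freeness a vector has components only at $\nu+2\le n$ precisely when all products of $n+1$ of the $q^\dagger$ annihilate it. So an operator whose $k$-fold graded commutators with the $q^\dagger$ all vanish raises $\nu$ by at most $k-1$. The same holds for the $q$ and for lowering $\nu$. Two commutators of $\bL^{(1)}$ with $q^\dagger$, or two with $q$, give a central charge of particle 1, which is a number. The third commutator vanishes, so $\bL^{(1)}$ changes $\nu$ by at most two. For $j'\neq j$ the second commutator of $\Pi_{j'}\bL^{(1)}\Pi_j$ already vanishes, so this block changes $\nu$ by at most one. Odd changes are excluded by parity.

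It remains to exclude $|j-j'|\ge2$. Consider the operators $\Pi_{j'}\bJ^{(1)}\Pi_j$, with $\bJ$ running over all generators. Their span is stable under commutators with the algebra. Hence their common kernel in $\cW_j$ and the sum of their images in $\cW_{j'}$ are submodules. Each of them changes the $\bL_1^{\ 1}$ weight by at most one. If $j'\le j-2$, the kernel contains the vector of weight $j+1$. If $j'\ge j+2$, the image misses the vector of weight $j'+1$. In both cases irreducibility makes the operators vanish, and (\ref{rule}) follows.

We shall also use the subspace $\cW^{\rm top}$ on which $\bR_3^{\ 3}=1$. In it each particle carries one $\theta_3$ and no $\theta_4$, so it is the product of the $\bL$-spins $(Q_1-1)/2$ and $(Q_2-1)/2$. It equals $q_3^{\ 1}q_3^{\ 2}\Omega$. It therefore has $\nu=0$, and $\Pi_j$ acts on it as the ordinary projector on spin $j$. Any two neighbouring spins in $\cW^{\rm top}$ are connected by each component of $\bL^{(1)}$, since otherwise $\cW^{\rm top}$ would be reducible under $\bL^{(1)}$ and $\bL^{(2)}$.

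\subsection{The bulk $S$ matrix}

We look for an operator $S$ on $\cW$ that intertwines the Lie generators and $\hat\bL$. The incoming particles have order $(1,2)$ and labels $\Gamma_i$. The outgoing ones have order $(2,1)$, the same rapidities, and labels $G\Gamma_i$. Then $\bT$ is the same operator on both sides, and with $\delta=v_1-v_2$
\[
\hat\bL_{\rm in/out}=v_2\bL+\delta\,\bL^{(1)}\pm\tfrac14[\bL^{(1)},\bT].
\]
An operator $S=\sum s_j\rho^\nu\Pi_{j\nu}$ obeys $Sq=\rho\,qS$ and $Sq^\dagger=\rho^{-1}q^\dagger S$. It thus intertwines the Lie generators if $G$ has eigenvalues $\rho^{\pm1}$ on the eigenvectors of $P$ belonging to $\pm\omega$. By Schur's lemma it is the most general intertwiner for this $G$.

Take a block of $\bL^{(1)}$ leading from the eigenvalue $\tau$ of $\bT$ to the eigenvalue $\tau'$, and let $s,s'$ be the corresponding eigenvalues of $S$. On this block $S\hat\bL_{\rm in}=\hat\bL_{\rm out}S$ reads
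\[
s'\Big(\delta+\frac{\tau-\tau'}4\Big)=s\Big(\delta-\frac{\tau-\tau'}4\Big).
\]
By (\ref{proj}) and (\ref{rule}), the complete set of conditions is
\[
\frac{s_{j-1}}{s_j}=\frac{\delta-j}{\delta+j},\qquad \rho^2=\frac{\delta+\omega}{\delta-\omega}.
\]
The first of these is also necessary, because the blocks $j\to j-1$ do not vanish on $\cW^{\rm top}$. The solution that fixes the reference state is
\begin{equation}
S(\delta)=\sum_{j,\nu}\Big(\frac{\delta+\omega}{\sqrt{\delta^2-\omega^2}}\Big)^{\nu}
\Big(\prod_{k=j+1}^{J}\frac{\delta-k}{\delta+k}\Big)\Pi_{j\nu},\qquad
G=\frac{\delta+P}{\sqrt{\delta^2-\omega^2}},
\label{S}
\end{equation}
where $k$ runs in unit steps. The sign of the square root drops out after the identification (\ref{ident}). When further particles are present, $S$ acting on two neighbours still intertwines (\ref{Lhat}), because the terms coupling the pair to a spectator contain only the total generators of the pair.

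The outgoing data are $X_i'=GX_iG^{-1}$. As $G$ is proportional to $X_1-\bar X_2$ and $X_2\bar X_2$ is a number, we have $X_1X_2G=GX_2X_1$. The sum $X_1+X_2$ is conserved as well, so for an auxiliary variable $z$
\begin{equation}
(z-X_1)(z-X_2)=(z-X_2')(z-X_1').
\label{refac}
\end{equation}
Such factorizations are unique once the eigenvalues of the factors are given and generic. Indeed, suppose $\cU(z)=(z-X)\,\cU'(z)$ with $\cU'$ invertible at the two eigenvalues of $X$. Then the left null vectors of $\cU$ at these points are the left eigenvectors of $X$, and they determine $X$.

For physical magnons (\ref{Xphys}) gives
\[
\frac{X(p_1,0)X(p_2,p_1)}{\gamma^2}=
\begin{pmatrix}y_1y_2-(1-U_1^{-1})(1-U_2^{-1})&U_1y_1(1-U_2)+U_2y_2(1-U_1)\\
y_1(1-U_2^{-1})+y_2(1-U_1^{-1})&U_1U_2y_1y_2-(1-U_1)(1-U_2)\end{pmatrix}.
\]
This product is symmetric under $1\leftrightarrow2$, and so is the sum of the two factors. By uniqueness the outgoing data are $X(p_2,0)$ and $X(p_1,p_2)$. Hence (\ref{S}), followed by (\ref{ident}), is the Yangian invariant bound state $S$ matrix $S_{12}(p_1,p_2)$, whose components were computed in \cite{AdLT}. It does not depend on an overall phase $\varphi$, since that is a common rotation.

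\section{Yangian symmetry and the explicit form of the reflection matrices}

We first solve the reflection problem for an $su(2|1)$ invariant boundary with a free parameter, and then derive the $Z=0$ matrices from it. The last two subsections establish the boundary Yang-Baxter equation and uniqueness.

\subsection{The $su(2|1)$ family and the $Y=0$ brane}

Let $\hh=su(2|1)$ be generated by $\ell=\bL_1^{\ 1}$, $\bR_\alpha^{\ \beta}$, $\bH$, $\bQ_\alpha^{\ 1}$ and $\bQ_1^{\dagger\alpha}$, and let $\mm$ be spanned by the remaining generators. Write $\bL_-=\bL_2^{\ 1}$ and $\bL_+=\bL_1^{\ 2}$. The part of (\ref{T}) built from $\hh$ is
\[
\bT^\hh_{ij}=2\ell^{(i)}\ell^{(j)}-\bR_\alpha^{\ \beta(i)}\bR_\beta^{\ \alpha(j)}
+\bQ_\alpha^{\ 1(i)}\bQ_1^{\dagger\alpha(j)}-\bQ_1^{\dagger\alpha(i)}\bQ_\alpha^{\ 1(j)},\qquad \bT^\hh=\sum_{i,j}\bT^\hh_{ij},
\]
and the rest is built from $\mm$ alone. Following \cite{DMS,MR2,dLR} we introduce the twisted charges
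\begin{equation}
\tilde\bL_\mp=\hat\bL_\mp+\tfrac14[\bL_\mp,\bT^\hh]\pm\xi\,\bL_\mp .
\label{tw}
\end{equation}
At $\xi=0$, $\tilde\bL_-$ is the charge used in \cite{AN,Pa}.

Commutation with $\bL_\mp$ exchanges $\hh$ and $\mm$. The $\hh\otimes\mm$ part of $[\bL_\mp^{(i)}+\bL_\mp^{(j)},\bT_{ij}]=0$ therefore gives $[\bL_\mp^{(i)},\bT_{ij}]=[\bL_\mp^{(i)}-\bL_\mp^{(j)},\bT^\hh_{ij}]$ for $i\ne j$, and so
\begin{equation}
\tilde\bL_\mp=\sum_i\tilde\bL_\mp^{(i)}+\sum_{i<j}[\bL_\mp^{(i)},\bT^\hh_{ij}].
\label{coideal}
\end{equation}
The rightmost particle enters the second sum only through $\hh$. A reflection of this particle that intertwines $\hh$ and the one particle charges thus intertwines the full $\tilde\bL_\mp$.

For one particle put $e^n_l=w_1^{n-l}w_2^l/\sqrt{(n-l)!\,l!}$ and use the basis of \cite{Pa},
\[
\ket l^1=e^Q_l,\qquad \ket l^2=e_l^{Q-2}\theta_3\theta_4,\qquad \ket l^\alpha=e_l^{Q-1}\theta_\alpha .
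\]
For $l=0,\dots,Q-1$ define
\begin{align*}
\ket{l,+}&=\bQ_3^{\ 1}\ket l^4=a\sqrt{Q-1-l}\,\ket l^2+b\sqrt{l+1}\,\ket{l+1}^1,\\
\ket{l,-}&=\bQ_1^{\dagger3}\ket l^3=d\sqrt{Q-l}\,\ket l^1-c\sqrt l\,\ket{l-1}^2 .
\end{align*}
Let $\cV_{l,\pm1}$ be the lines spanned by these vectors, and let $\cV_{l,0}$ be spanned by the $\ket l^\alpha$. The vectors $\ket{l,+}$ and $\ket{l+1,-}$ lie in one coordinate plane. Up to sign their determinant is
\[
\Delta_l=(Q-1-l)\,ad+(l+1)\,bc=h+\tfrac Q2-l-1 .
\]
We assume that $2h$ is not an integer. Then $\Delta_l$, $b$ and $d$ are nonzero, and $\cV^Q$ is the direct sum of the $\cV_{l\mu}$. The supercharges $\bQ_\alpha^{\ 1}$ raise $\mu$ by one and the $\bQ_1^{\dagger\alpha}$ lower it by one, at fixed $l$. On $\cV_{l\mu}$ we have $\ell=\lambda_l-\mu/2$, where $\lambda_l=(Q-1)/2-l$.

The $\bR$ singlets $\ket{l,+}$ and $\ket{l,-}$ are annihilated by the $\bQ_\alpha^{\ 1}$ and by the $\bQ_1^{\dagger\alpha}$ respectively, so (\ref{alg}) gives $\bT^\hh=2\ell^2\pm2(\ell+h)$ on them. The state $\ket l^3$ is annihilated by $\bQ_3^{\ 1}$ and $\bQ_1^{\dagger4}$, which gives $\bT^\hh=2\lambda_l^2-\frac32+1$. Altogether
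\[
\bT^\hh\big|_{\cV_{l\mu}}=2\lambda_l^2-\tfrac12+2h\mu .
\]

Weight and parity allow $\bL_-$ three kinds of blocks:
\[
(l,\mu)\to(l+1,\mu),\qquad (l,-1)\to(l,1),\qquad (l,1)\to(l+2,-1).
\]
The last is absent, because $\bL_-$ commutes with the $\bQ_\alpha^{\ 1}$, whose common kernel is the subspace $\mu=1$. In the same way $\bL_+$ commutes with the $\bQ_1^{\dagger\alpha}$ and has only the first two blocks, reversed.

We now take the reflection matrix to act by a number on each $\cV_{l\mu}$. On a block of $\bL_-$ leading from $\bT^\hh=\tau$ to $\bT^\hh=\tau'$, invariance under (\ref{tw}) requires that these numbers satisfy
\[
r'\Big(\xi+v+\frac{\tau-\tau'}4\Big)=r\Big(\xi-v+\frac{\tau-\tau'}4\Big).
\]
The reversed block of $\bL_+$ gives the same equation. Since $(\tau-\tau')/4$ is either $Q/2-l-1$ or $-h$, all conditions are solved by
\begin{gather}
R_\xi\big|_{\cV_{l\mu}}=\kappa^{\mu+1}\pi_l,\qquad \pi_l=\prod_{k=0}^{l-1}\Phi_k,\nonumber\\
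\Phi_k=\frac{\xi-v+\frac Q2-k-1}{\xi+v+\frac Q2-k-1},\qquad
\kappa^2=\frac{h-\xi+v}{h-\xi-v}.
\label{Rxi}
\end{gather}
This operator fixes the reference state. It intertwines $\hh$ and $\tilde\bL_\mp$ between the particle $(\Gamma,v)$ and the particle $(\diag(\kappa,\kappa^{-1})\Gamma,-v)$.

To write out its entries, we follow it by $t^{-N}$ as in (\ref{ident}) and abbreviate $n=Q-1-l$, $n'=l+1$. Then $\ket l^\alpha\mapsto C_l\ket l^\alpha$ and
\[
\ket{l+1}^1\mapsto A_{l+1}\ket{l+1}^1+\sqrt{nn'}\,D_l\ket l^2,\qquad
\ket l^2\mapsto B_l\ket l^2+\sqrt{nn'}\,E_l\ket{l+1}^1,
\]
with
\begin{gather}
A_{l+1}=\pi_l\,\frac{n\,ad\,\Phi_l+n'bc\,\kappa^2}{\Delta_l},\qquad
B_l=\pi_l\,\frac{n\,ad\,\kappa^2+n'bc\,\Phi_l}{t^2\Delta_l},\qquad C_l=\frac{\kappa\pi_l}t,\nonumber\\
D_l=\pi_l\,\frac{ac\,(\kappa^2-\Phi_l)}{t^2\Delta_l},\qquad
E_l=\pi_l\,\frac{bd\,(\kappa^2-\Phi_l)}{\Delta_l}.
\label{ABC}
\end{gather}

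For a physical magnon and $\xi=0$, equation (\ref{Xphys}) gives $\kappa^2=-e^{-ip}$. Thus $X(p,\varphi)$ goes to $X(-p,\varphi)$, and the labels $\Gamma(-p)$ are reached with $t=\kappa e^{ip/2}$. Using $ad/bc=x^+x^-$, one finds that (\ref{ABC}) becomes the $Y=0$ solution of \cite{Pa}.\footnote{In the version of \cite{Pa} that we used, the evaluation parameter is printed as $-igu/2$, which is $-v$ in our notation. With the labels (\ref{phys}) the opposite sign is needed: for $Q=1$ the Lie symmetry gives $A_1=-e^{-ip}$ and the Yangian gives $A_1=(h+v)/(h-v)$. The change inverts the function $\Phi$ of \cite{Pa} and does not affect the matrices with $Q\le2$.}

\subsection{The explicit form of the $Z=0$ reflection matrix}

Place a particle with bound state number $M$ and rapidity $v_B$ next to the boundary. A particle of rapidity $v$ crosses it, is reflected, and crosses it again. The resulting operator is
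\begin{equation}
K=S(v+v_B)\,R_\xi\,S(v-v_B),
\label{dress}
\end{equation}
where each factor is evaluated with the labels produced by the previous one. For $\xi\to\infty$ the matrix $R_\xi$ tends to the identity, and reflection changes only the sign of $v$. The two $S$ matrices then share $P$, $\bT$ and the projectors. Together they rotate the labels of both particles by
\begin{equation}
G\ \propto\ (v+P)^2-v_B^2 .
\label{GG}
\end{equation}

We now show that for $v_B=M/2$ this rotation is exactly the reflection from the $Z=0$ brane. The labels of the brane are \cite{HM,dLR}
\[
\Gamma_B=\sqrt{\frac g{2M}}\begin{pmatrix}\eta_B&-i/\eta_B\\ -\eta_B/x_B&-ix_B/\eta_B\end{pmatrix},\qquad x_B+\frac1{x_B}=\frac{2iM}g ,
\]
where $\eta_B$ is a normalization constant. With $\beta=x_B-1/x_B$ they give $h_B=-\gamma\beta/2=\frac12\sqrt{M^2+g^2}$. The reflection has to take
\begin{equation}
\big(\Gamma(p),\ e^{ip\sigma_3/2}\Gamma_B\big)\quad\text{to}\quad\big(\Gamma(-p),\ e^{-ip\sigma_3/2}\Gamma_B\big).
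\label{inout}
\end{equation}
On both sides the total central charges are
\[
P=\begin{pmatrix}h+h_B&\gamma\\ \gamma&-h-h_B\end{pmatrix},\qquad \omega^2=(h+h_B)^2-\frac{g^2}4 .
\]
Using $v+h=\gamma y$ and $v-h=\gamma Uy$ we obtain
\[
(v+P)^2-\frac{M^2}4=v^2+h^2+2hh_B+2vP=\gamma^2y\,\cG,\qquad
\cG=\begin{pmatrix}y-\beta&1+U\\ 1+U&U(Uy+\beta)\end{pmatrix}.
\]
Define
\[
f_\pm=x^\pm-\frac1{x^\pm}\pm\beta=(x^\pm\pm x_B)\Big(1\mp\frac1{x^\pm x_B}\Big).
\]
Direct multiplication gives
\begin{gather}
\cG\begin{pmatrix}1\\ -1/x^+\end{pmatrix}=f_-\begin{pmatrix}1\\ 1/x^-\end{pmatrix},\qquad
\cG\begin{pmatrix}1\\ -x^-\end{pmatrix}=-f_+\begin{pmatrix}1\\ x^+\end{pmatrix},\label{col1}\\
\cG\,e^{ip\sigma_3/2}\begin{pmatrix}1\\ -1/x_B\end{pmatrix}
=Uf_+\,\frac{x^--x_B}{x^++x_B}\;e^{-ip\sigma_3/2}\begin{pmatrix}1\\ -1/x_B\end{pmatrix}.\label{col2}
\end{gather}

By (\ref{col1}), $\cG$ maps the columns of $\Gamma(p)$ to multiples of the columns of $\Gamma(-p)$, and $\det\cG=Uf_+f_-$. The bulk particle therefore comes out with the central charges required by (\ref{inout}). So does the boundary, since the total $P$ is conserved. The factors $t$ and $t_B$ of the identification (\ref{ident}) are read off from the first columns:
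\[
t=\frac{e^{ip/2}f_-}{\sqrt{\det\cG}},\qquad t_B=\frac{Uf_+}{\sqrt{\det\cG}}\,\frac{x^--x_B}{x^++x_B}.
\]
Inserting (\ref{S}) in (\ref{dress}), with $J=(Q+M)/2-1$, we arrive at
\begin{equation}
\boxed{\;K_{QM}(p)=\big(t^{-N}\otimes t_B^{-N}\big)\sum_{j=|Q-M|/2}^{J}\ \sum_{\nu=-2}^2\rho_B^{\,\nu}
\left(\prod_{k=j+1}^{J}\frac{(v-k)^2-M^2/4}{(v+k)^2-M^2/4}\right)\Pi_{j\nu}\;}
\label{main}
\end{equation}
where
\begin{equation}
t=\sqrt{\frac{f_-}{f_+}},\qquad t_B=\frac{e^{ip/2}}t\,\frac{x^--x_B}{x^++x_B},\qquad
\rho_B=t\,e^{-ip/2}\,\frac{(v+\omega)^2-M^2/4}{\gamma^2yf_-}.
\label{mainpar}
\end{equation}
The projectors are the polynomials (\ref{proj}) in the operator (\ref{T}), formed with the incoming labels. The result does not depend on the signs chosen for $t$ and $\omega$. Equations (\ref{main}) and (\ref{mainpar}) are our main result. By construction $K_{QM}$ intertwines the whole of $su(2|2)$ between the two sides of (\ref{inout}), and it fixes the reference state.

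The size of the matrices needed to evaluate it does not grow with $Q$ and $M$. States of $\bL$-spin $s$ and $\bR$-spin $1$ have $(j,\nu)=(s,0)$. For $\bR$-spin $1/2$ only the four values $(s\pm\frac12,\pm1)$ can occur. For $\bR$-spin $0$ only the five values $(s,\pm2)$, $(s,0)$ and $(s\pm1,0)$ can occur. On each such sector the sum in (\ref{main}) is an interpolation polynomial in $\bT$ of degree at most four. In particular
\begin{equation}
K_{QM}\big|_{\cW^{\rm top}}=e^{-ip/2}\,\frac{x^++x_B}{x^--x_B}\sum_j
\left(\prod_{k=j+1}^{J}\frac{(v-k)^2-M^2/4}{(v+k)^2-M^2/4}\right)\Pi_j .
\label{Ktop}
\end{equation}

If $Q=1$ or $M=1$, the decomposition (\ref{dec}) has a single term. The Lie symmetry then fixes the reflection matrix, so (\ref{main}) contains the matrices of \cite{HM,CY} up to conventions. For $Q=M=1$ the prefactor of (\ref{Ktop}) can be checked independently. Acting with $\bQ_3^{\ 1}$ and $\bQ_2^{\dagger4}$ on the reference state gives $\theta_3\otimes\theta_3$ times $\pm(ac_B-ca_B)$, and the ratio of this coefficient after and before the reflection is $e^{-ip/2}(x^++x_B)/(x^--x_B)$. For $Q=2$ and any $M\ge2$ there are two multiplets, and their relative amplitude is simply $(v-M)/(v+M)$.

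\subsection{The boundary Yang-Baxter equation}

Consider $n$ particles with arbitrary bound state numbers and with generic $\Gamma_i$, $v_i$ and $\xi$. Let $\mathsf s_i$ be the scattering (\ref{S}) of the particles in positions $i$ and $i+1$, and let $\mathsf r$ be the reflection (\ref{Rxi}) of the last particle. On the data $X_i$ these operations are rational involutions, so they take generic points to generic points. Operations on different particles commute. We claim that
\begin{equation}
\mathsf s_i^2=\mathsf r^2=1,\qquad
\mathsf s_i\mathsf s_{i+1}\mathsf s_i=\mathsf s_{i+1}\mathsf s_i\mathsf s_{i+1},\qquad
\mathsf s_{n-1}\mathsf r\,\mathsf s_{n-1}\mathsf r=\mathsf r\,\mathsf s_{n-1}\mathsf r\,\mathsf s_{n-1}.
\label{rel}
\end{equation}

The first step is to show that the two sides of each relation end in the same representation. For one particle,
\begin{align}
(z-X)(z\sigma_3+\xi)(z+\bar X)={}&\xi\big(z^2+\tfrac{Q^2}4-v^2\big)-2hz^2+z\big(z^2-\tfrac{Q^2}4-v^2\big)\sigma_3\nonumber\\
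&+z\big(2(h-\xi)P+v[\sigma_3,P]\big).
\label{U1}
\end{align}
The diagonal entries depend only on $h$ and $v^2$. The off-diagonal entries are $2z(h-\xi+v)P_{12}$ and $2z(h-\xi-v)P_{21}$. The reflection sends $v\to-v$, $P_{12}\to\kappa^2P_{12}$ and $P_{21}\to\kappa^{-2}P_{21}$, so it leaves (\ref{U1}) unchanged. Together with (\ref{refac}) and its adjugate, this shows that
\[
\cU(z)=(z-X_1)\cdots(z-X_n)\,(z\sigma_3+\xi)\,(z+\bar X_n)\cdots(z+\bar X_1)
\]
is invariant under all $\mathsf s_i$ and $\mathsf r$. The two sides of each relation produce the same ordered list of bound state numbers and rapidities. By the uniqueness of factorization, applied to one factor after another, they produce the same $X_i$.

The second step is irreducibility. Put $v_i=\hat v_i/\varepsilon$, with the $\hat v_i^2$ distinct and nonzero. At $\varepsilon=0$ the operators $\varepsilon\tilde\bL_\pm$ become $\sum_i\hat v_i\bL_\pm^{(i)}$. Their repeated commutators give $\sum_i\hat v_i^{2k+1}\bL_\pm^{(i)}$ for all $k\ge0$, and hence, by Vandermonde's determinant, each $\bL_\pm^{(i)}$ separately. Commuting these with $\bQ_\alpha^{\ 1}$ and $\bQ_1^{\dagger\alpha}$ yields all supercharges of each particle, and these act irreducibly on $\cV^{Q_i}$. So at $\varepsilon=0$ the generators of $\hh$ and $\varepsilon\tilde\bL_\pm$ generate the full matrix algebra of the $n$ particle space. This property is expressed by the nonvanishing of a determinant polynomial in the parameters. It therefore holds at generic parameters.

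Both sides of each relation in (\ref{rel}) are invertible and intertwine $\hh$ and $\tilde\bL_\pm$. For $\mathsf s_i$ this follows from (\ref{tw}), and for $\mathsf r$ from (\ref{coideal}). By the two steps above the two sides are proportional. Both fix the reference state, so they are equal, and (\ref{rel}) is proved. The last relation is the boundary Yang-Baxter equation for $R_\xi$.

For the dressed matrix take $n=3$, with the boundary particle last, so that $K=\mathsf s_2\mathsf r\mathsf s_2$. Sklyanin's argument \cite{Sk} now applies. From (\ref{rel}) and $\mathsf s_1\mathsf r=\mathsf r\mathsf s_1$ we get $K^2=1$ and
\begin{align*}
\mathsf s_1K\mathsf s_1K
&=\mathsf s_1\mathsf s_2\mathsf r\,(\mathsf s_1\mathsf s_2\mathsf s_1)\,\mathsf r\mathsf s_2
=\mathsf s_2\mathsf s_1\,(\mathsf s_2\mathsf r\mathsf s_2\mathsf r)\,\mathsf s_1\mathsf s_2\\
&=\mathsf s_2\mathsf s_1\,(\mathsf r\mathsf s_2\mathsf r\mathsf s_2)\,\mathsf s_1\mathsf s_2
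=\mathsf s_2\mathsf r\,(\mathsf s_1\mathsf s_2\mathsf s_1)\,\mathsf r\mathsf s_2\mathsf s_1
=K\mathsf s_1K\mathsf s_1 .
\end{align*}

By continuity the final identities hold wherever their factors are regular. This includes $\xi=0$, and $\xi=\infty$ with $v_B=M/2$, for physical labels at generic momenta. Indeed, $h$ and $\omega$ are nonconstant functions of the momenta, so they are generically not rational. Nor does any denominator in (\ref{S}) or (\ref{Rxi}) vanish identically, because $v$ has a pole at $p=0$, where $h$ and $\omega$ stay finite. We conclude that $K(-p)K(p)=1$ and
\begin{equation}
K_2(p_2)S_{21}(p_2,-p_1)K_1(p_1)S_{12}(p_1,p_2)=S_{21}(-p_2,-p_1)K_1(p_1)S_{12}(p_1,-p_2)K_2(p_2)
\label{BYBE}
\end{equation}
for all $Q_1$ and $Q_2$. Here $K_i$ is either the $Y=0$ matrix (\ref{ABC}), or the $Z=0$ matrix $K_{Q_iM}$ for any $M$, acting on particle $i$ and the boundary.

\subsection{Uniqueness of the $Z=0$ solution}

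It remains to show that (\ref{main}) is the only candidate for the physical matrix. Suppose that $K'_{QM}$, $Q=1,2,\dots$, is another family of nonzero $su(2|2)$ invariant solutions of (\ref{BYBE}). The matrix $K'_{1M}$ is proportional to $K_{1M}$ by irreducibility. For general $Q$, Schur's lemma gives
\[
Z=K_{QM}(p_2)^{-1}K'_{QM}(p_2)=\sum_jz_j\Pi_j .
\]
Comparing the two equations (\ref{BYBE}) with $Q_1=1$ and $Q_2=Q$ shows that $Z$ commutes with
\[
{\cal M}=S_{21}(p_2,-p_1)K_1(p_1)S_{12}(p_1,p_2).
\]
In particular it commutes with the block ${\cal M}_{21}$ in which particle 1 goes from $w_1$ to $w_2$. This block acts on $\cV^Q\otimes\cV^M$ and preserves $\cW^{\rm top}$.

Scale both momenta by $\varepsilon\to0$, on the branch where $x^\pm\to\infty$ and with a generic ratio $p_1/p_2$. The rapidities are of order $1/\varepsilon$. The bulk labels, the rotations $G$ and the factors $t$ tend to one. Each factor of ${\cal M}$ involves an elementary magnon, hence a single value of $j$, and its $\omega$ has a nonzero limit. The projectors (\ref{proj}) therefore stay finite. Apart from the factors $t^{-N}$, which do not mix $w_1$ with $w_2$, we have
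\[
S(\delta)=1+\frac{\bT-\tau_{J0}}{2\delta}+O(\varepsilon^2),\qquad
K_{1M}=1+\frac{\bT-\tau_{J0}}{v_1}+O(\varepsilon^2).
\]
It follows that
\begin{align*}
{\cal M}_{21}&=\Big(\frac1{v_1-v_2}+\frac1{v_1+v_2}\Big)\bL_+^{(2)}+\frac2{v_1}\bL_+^{(B)}+o(\varepsilon)\\
&=\frac2{v_1}\big(\bL_+^{(2)}+\bL_+^{(B)}\big)+\frac{2v_2^2}{v_1(v_1^2-v_2^2)}\,\bL_+^{(2)}+o(\varepsilon).
\end{align*}
In the last line the first term preserves the spin. The second is of order $\varepsilon$ and, by section \ref{sec:two}, connects every pair of neighbouring spins in $\cW^{\rm top}$. The corresponding entries of ${\cal M}_{21}$ are algebraic functions of $x_1^\pm$ and $x_2^\pm$, so they are nonzero at generic momenta. Commutation with $Z$ then forces $z_j=z_{j-1}$ for all $j$. Hence $K'_{QM}$ is a scalar multiple of (\ref{main}).

\section{Summary and discussion}

We have treated the rapidity and the central charges of a bound state as independent variables. The bulk $S$ matrix is then the function (\ref{S}) of one quadratic operator, and the $Y=0$ matrices of \cite{Pa} belong to the family (\ref{Rxi}). Dressing the member $\xi=\infty$ by a particle of rapidity $M/2$ gives the reflection matrix (\ref{main}) of the $Z=0$ brane for all bulk and boundary bound state numbers. Unitarity and the boundary Yang-Baxter equation were proved for both branes. For the $Z=0$ brane we also proved that this equation and the Lie symmetry determine the matrix up to a scalar. The same formula applies to the supersymmetric factor of the $Z=0$ D7-brane, which poses the same reflection problem \cite{dLR}.

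Finite nonzero values of $\xi$ also have an application to physical magnons. A common rotation replaces $\sigma_3$ in (\ref{U1}) by any traceless $\Sigma$ with $\Sigma^2=1$. The outgoing particle is then determined by the conservation of
\[
h_\Sigma=\tfrac12{\rm tr}(\Sigma P)\qquad\text{and}\qquad 2(h_\Sigma-\xi)P+v[\Sigma,P].
\]
Take $\Sigma=\left(\begin{smallmatrix}0&s\\ 1/s&0\end{smallmatrix}\right)$, and count the phases from the boundary, so that the last particle has $X=X(p,-p)$. The diagonal entries of the conserved matrix are then
\[
\pm\gamma y\,(U-1)\big(\xi+\gamma(s+s^{-1})\big).
\]
Its off-diagonal entries and $h_\Sigma$ are even under $y\to-y$ at fixed $U$. For $\xi=-\gamma(s+s^{-1})$ the reflection is therefore $y\to-y$ at fixed $U$, that is, $x^\pm\to-1/x^\mp$. Thus (\ref{Rxi}) also solves the boundary Yang-Baxter equation for this reflection law of the mirror kinematics, for all $Q$ and with a free parameter $s$. The preserved algebra is of the $osp(2|2)$ type found for elementary magnons in the study of boundary states \cite{GB}. We have not compared the two sets of matrices entry by entry.

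Only totally symmetric representations were considered here. Applications to finite size corrections will also need the antisymmetric ones, together with the scalar factors.

\end{document}
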